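\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[all,cmtip]{xy}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\finSet}{\mathcal{F}(G)}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\Pfin}{P_{\mathrm{fin}}}
\DeclareMathOperator{\osc}{osc}

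\begin{document}

\title[Gibbs measures without finite entropy or summable variation]{Gibbs measures for amenable groups and countable state spaces without finite entropy or summable variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare DLR, conformal, Bowen-Gibbs, and equilibrium measures on the full shift $\N^G$ over a countably infinite amenable group. The potential is continuous and exp-summable, and its energy differences converge absolutely and uniformly on compact sets. It may have infinite oscillation and need not be uniformly continuous. We prove that every invariant Bowen-Gibbs measure is a DLR measure, whatever its entropy, and that invariance cannot be omitted. This answers two questions of Beltr\'an, Bissacot, Borsato, and Brice\~no. We also show that invariant DLR measures exist and characterize the tempered ones by a variational principle. DLR measures satisfy the conditional Bowen-Gibbs bounds exactly when two boundary terms are negligible, and then the four notions coincide for invariant measures, with the free energy defined through relative entropy. Counterexamples show that the convergence, temperedness, and boundary hypotheses cannot be dropped.
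\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A lattice system in thermal equilibrium can be described locally, by its response to changes at finitely many sites, or globally, by a balance between energy and entropy. A basic task of thermodynamic formalism is to decide when these descriptions select the same states. We study this problem on the full shift $X=\N^G$, where $G$ is a countably infinite amenable group and the energy is given by a potential $\phi\colon X\to\R$.

Four notions are involved. \emph{DLR measures} \cite{Dob,LR} have prescribed conditional distributions on finite sets. \emph{Conformal measures} \cite{Cap} have prescribed Radon--Nikodym derivatives under local permutations of the symbols. \emph{Bowen-Gibbs measures} \cite{Bow} give each large cylinder the mass predicted by an ergodic sum of $\phi$, here up to a subexponential factor. \emph{Equilibrium measures} maximize $h(\mu)+\int\phi\,d\mu$ among the invariant measures of finite energy.

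In dimension one, the theory for countable alphabets goes back to Sarig \cite{Sar} and to Mauldin and Urba\'nski \cite{MU}. For finite alphabets, Makhmudov and Verbitskiy \cite{MV} proved that equilibrium measures are DLR and Bowen-Gibbs whenever the energy differences converge uniformly along symmetric intervals, and they indicate an extension to $\Z^d$. Some regularity is needed, since there are Bowen-Gibbs measures with no continuous specification \cite{BFV}.

For $G=\Z^d$ and regular potentials, the equivalences are in Keller's book \cite{Kel} for finite alphabets. Muir \cite{MuirT,Muir} proved them for countable alphabets under the condition of \emph{exp-summability}, $\sum_a\exp\sup\phi([a])<\infty$. The variational principle is also known for absolutely summable interactions on general state spaces \cite[Chapter 15]{Geo}, for continuous specifications on finite alphabets \cite{KLR}, and for tempered states of certain unbounded spin systems \cite{Kun}. Pfister and Sullivan \cite{PS20} obtained the Bowen-Gibbs bounds for finite alphabets and summable oscillations.

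Results for amenable groups can be found in \cite{Tem,BGMT,Hed}, and for sofic groups in \cite{BM}. The closest work to this one is that of Beltr\'an, Bissacot, Borsato, and Brice\~no \cite{BBBB}. They consider exp-summable potentials on $\N^G$ with \emph{summable variation}, meaning that
\begin{equation}\label{eq:sv}
\sum_{m\ge1}|E_{m+1}\setminus E_m|\,\delta_{E_m}(\phi)<\infty
\end{equation}
for some strictly increasing exhaustion of $G$ by finite sets with $E_1=\{1_G\}$. Here $\delta_E(\phi)$ is the largest oscillation of $\phi$ on a cylinder with base $E$. They prove that DLR and conformal measures coincide and are Bowen-Gibbs, that invariant Bowen-Gibbs measures \emph{of finite entropy} are equilibrium measures, and that equilibrium measures are DLR. At the beginning of \cite[\S5]{BBBB} they ask whether Bowen-Gibbs implies DLR without finite entropy, and whether invariance is necessary for this implication.

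We answer both questions affirmatively and remove \eqref{eq:sv}. Our only regularity assumption is that $\phi$ is \emph{admissible}: it is continuous and, for each symbol $a$, the series
\[
\sum_{g\in G}|\phi(g\cdot x^a)-\phi(g\cdot x)|
\]
has a finite and continuous sum, where $x^a$ is $x$ with the symbol $a$ written at the identity. Nothing is required uniformly in the symbols. For instance, every potential of finite range is admissible, however unbounded its interactions are. To allow infinite entropy, we use the free energy relative to a product measure and call its maximizers \emph{generalized equilibrium measures}.

The main result, Theorem \ref{thm:main}, concerns admissible exp-summable potentials. Generalized equilibrium measures always exist and are DLR, and every invariant Bowen-Gibbs measure is one of them. A tempered invariant measure is DLR if and only if it maximizes the free energy among tempered measures, and all measures are tempered when $\phi$ has finite oscillation. Finally, DLR measures satisfy the conditional form of the Bowen-Gibbs bounds if and only if two boundary terms of $\phi$ are $o(|F|)$. In that case the four notions coincide for invariant measures. This covers all potentials satisfying \eqref{eq:sv} and, more generally, all potentials with summable oscillations.

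The hypotheses that remain cannot be dropped. On every $G$ there is a uniformly continuous potential for which the series above converges everywhere, with bounded interaction part, and which has an invariant Bowen-Gibbs measure that is not DLR. On $\Z$ there is an admissible potential with an invariant DLR measure of finite energy that is not an equilibrium measure. We also determine, among all Borel potentials, those for which the equivalences hold with a regular specification (Corollary \ref{cor:iff}). For finite alphabets on $\Z$, the condition of \cite{MV} allows conditional convergence and so does not literally imply admissibility, but it produces no further specifications.

Several ingredients have earlier sources. The free energy relative to a product measure is classical \cite[Chapter 15]{Geo}. Improving a non-Gibbs measure by sparse local changes, and comparing measures conditionally on an environment, are methods used for finite alphabets in \cite{Mey,BGMT,BM}. Here they must work without a uniform modulus of continuity. For the first method we use a single cylinder on which the energy differences are controlled. For the second we freeze the rare sites at which either the symbol or the range of dependence is large.

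The paper is organized as follows. Section \ref{sec:prelim} introduces the classes of potentials, Section \ref{sec:pressure} the free energy, and Section \ref{sec:spec} the DLR and conformal measures. The main theorem is stated and proved in Section \ref{sec:main}. Section \ref{sec:final} describes the specifications that are covered and contains the counterexamples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Amenable groups and the space $\N^G$}

Throughout, $G$ is a countably infinite amenable group, $\N=\{0,1,\dots\}$, and $X=\N^G$ has the product topology. The shift is $(g\cdot x)(h)=x(hg)$. We write $x_F$ for the restriction of $x$ to $F$, $[w]$ for the cylinder of a pattern $w$, and $\cB_F$ for the $\sigma$-algebra generated by the coordinates in $F$. A symbol is identified with a pattern at $1_G$, and $\zero$ is the constant configuration $0$. The spaces of Borel probability measures and of invariant ones are $\cM(X)$ and $\cM_G(X)$, with the weak topology.

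Let $\finSet$ be the family of nonempty finite subsets of $G$. A set $F\in\finSet$ is {\bf $(K,\delta)$-invariant} if $|KF\triangle F|<\delta|F|$. A statement holds for {\bf sufficiently invariant} $F$ if, for some $K$ and $\delta$, it holds for all $(K,\delta)$-invariant $F$. The notations $F\to G$ and $o(|F|)$ refer to this notion, while $K\uparrow G$ refers to finite sets ordered by inclusion. Put
\[
I_K(F)=\{h\in F: Kh\subseteq F\}.
\]
As $F\to G$, we have $|F|\to\infty$ and $|F\setminus I_K(F)|=o(|F|)$ for each fixed $K$.

\subsection{Potentials and variations}

A {\bf potential} is a Borel function $\phi\colon X\to\R$. Set $\phi_F(x)=\sum_{g\in F}\phi(g\cdot x)$ and
\[
\delta_E(\phi)=\sup_{x_E=y_E}|\phi(x)-\phi(y)|,\qquad \osc_g(\phi)=\delta_{G\setminus\{g\}}(\phi).
\]
We say that $\phi$ has {\bf finite oscillation} if $\delta(\phi):=\delta_{\{1_G\}}(\phi)<\infty$. It has {\bf summable oscillations} if it is continuous and $\sum_{g\ne1_G}\osc_g(\phi)<\infty$. For a finite set $K$ and $a\in\N$, let
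\[
R_K^a(x)=\sum_{g\notin K}|\phi(g\cdot x^a)-\phi(g\cdot x)|,\qquad R^a=R^a_\emptyset .
\]

\begin{definition}
A potential is {\bf admissible} if it is continuous and every $R^a$ is finite and continuous.
\end{definition}

In this case the functions $R^a_K$ are continuous and decrease to $0$ as $K\uparrow G$, uniformly on compact sets by Dini's theorem. Conversely, for continuous $\phi$, such convergence implies admissibility because $X$ is metrizable. If $x$ and $y$ agree off a site $h$ and $y(h)=a$, then
\begin{equation}\label{eq:tail}
\sum_{g\notin Kh}|\phi(g\cdot y)-\phi(g\cdot x)|=R_K^a(h\cdot x).
\end{equation}

\begin{definition}
An admissible potential has {\bf negligible boundary terms} if $\Delta_F+\Gamma_F=o(|F|)$, where
\[
\Delta_F=\delta_F(\phi_F),\qquad
\Gamma_F=\sup_{x_{F^c}=y_{F^c}}\Bigl|\sum_{g\notin F}\bigl(\phi(g\cdot y)-\phi(g\cdot x)\bigr)\Bigr|.
\]
\end{definition}

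\begin{lemma}\label{lem:classes}
Each of the following conditions implies the next one.
\begin{enumerate}
\item[(i)] $\phi$ has summable variation in the sense of \eqref{eq:sv}.
\item[(ii)] $\phi$ has summable oscillations.
\item[(iii)] $\phi$ has finite oscillation, and $\delta_K(\phi)+\sup_{a,x}R_K^a(x)\to0$ as $K\uparrow G$.
\item[(iv)] $\phi$ is admissible and has negligible boundary terms.
\end{enumerate}
\end{lemma}

\begin{proof}
Under (i), $\delta_{E_m}(\phi)\to0$, and $\osc_g(\phi)\le\delta_{E_m}(\phi)$ for $g\in E_{m+1}\setminus E_m$. This gives (ii). Under (ii), continuity gives $\delta_K(\phi)\le\sum_{g\notin K}\osc_g(\phi)$, and clearly $R^a_K\le\sum_{g\notin K}\osc_{g^{-1}}(\phi)$. This gives (iii).

Assume (iii). Then $\phi$ is admissible by uniform convergence. Given $\epsilon>0$, choose $K$ with $\delta_K(\phi)\le\epsilon$ and $R_K^a\le\epsilon$ for all $a$. Then $\Delta_F\le\epsilon|F|+\delta(\phi)|F\setminus I_K(F)|$. To bound $\Gamma_F$, change the sites $h\in F$ one at a time. By \eqref{eq:tail}, a site contributes at most $\epsilon$ if $h\in I_K(F)$, and at most $\epsilon+|K|\delta(\phi)$ otherwise. Hence $\Delta_F+\Gamma_F\le2\epsilon|F|+o(|F|)$.
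\end{proof}

\section{Pressure and free energy}\label{sec:pressure}

Let $\phi$ be {\bf exp-summable}, that is, $Z:=\sum_a e^{U(a)}<\infty$, where $U(a)=\sup\phi([a])$. Put
\[
\lambda(a)=e^{U(a)}/Z,\qquad W(x)=\phi(x)-U(x(1_G))\le0 .
\]
For $\mu\in\cM_G(X)$, let $H_F(\mu)$ be the Shannon entropy of $x_F$ and let $H(\mu)=H_{\{1_G\}}(\mu)$. Let $D_F(\mu)\in[0,\infty]$ be the relative entropy of the law of $x_F$ with respect to $\lambda^F$.

Let $\pi_N(a)=\min(a,N)$, applied coordinatewise, and let $\lambda_N$ be the image of $\lambda$ under $\pi_N$. Write $H^N_F(\mu)$ for the entropy of $(\pi_Nx)_F$. The relative entropy of its law with respect to $\lambda_N^F$ is
\[
D_F^N(\mu)=-H_F^N(\mu)-|F|\int\log\lambda_N(\pi_Nx(1_G))\,d\mu ,
\]
and it increases to $D_F(\mu)$ as $N\to\infty$. We use the infimum rule for finite partitions \cite{DFR}, which states that
\[
h_N(\mu):=\lim_{F\to G}\frac{H^N_F(\mu)}{|F|}=\inf_{F\in\finSet}\frac{H^N_F(\mu)}{|F|}.
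\]
It follows that $s_N(\mu):=\lim_{F\to G}D^N_F(\mu)/|F|=\sup_FD_F^N(\mu)/|F|$. Exchanging suprema and using $D_F\ge D_F^N$, we get
\[
s(\mu):=\lim_{N\to\infty}s_N(\mu)=\sup_F\frac{D_F(\mu)}{|F|}=\lim_{F\to G}\frac{D_F(\mu)}{|F|}\in[0,\infty].
\]
The {\bf free energy} of $\mu$ is
\begin{equation}\label{eq:P}
P(\mu):=\log Z+\int W\,d\mu-s(\mu)=\lim_{F\to G}\frac1{|F|}\int\bigl(\phi_F(x)-\log\mu([x_F])\bigr)\,d\mu(x).
\end{equation}
It takes values in $[-\infty,\log Z]$, and $P(\delta_\zero)=\phi(\zero)$.

\begin{definition}
A {\bf generalized equilibrium measure} is a maximizer of $P$ on $\cM_G(X)$. An {\bf equilibrium measure} is a maximizer of $h(\mu)+\int\phi\,d\mu$ among the invariant measures of {\bf finite energy}, meaning $\int\phi\,d\mu>-\infty$.
\end{definition}

Suppose now that $\phi$ is also continuous. For a finite set $A\subseteq\N$, define
\[
W_A^\flat(x)=\min\{W(y): y(g)\in A\cup\{x(g)\}\text{ for all }g\in G\}.
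\]
This is a minimum over a compact set. It is upper semicontinuous in $x$, being an infimum of continuous functions. We call $\mu\in\cM_G(X)$ {\bf tempered} if every $W_A^\flat$ is $\mu$-integrable. Since $W\ge-\delta(\phi)$, all invariant measures are tempered when $\phi$ has finite oscillation.

Let $\Pfin$ be the supremum of $P(\mu)$ over the invariant measures carried by $A^G$ for some finite $A$. By compactness, these measures are tempered and have finite energy.

\begin{lemma}\label{lem:free}
Let $\phi$ be continuous and exp-summable, and let $\mu\in\cM_G(X)$.
\begin{enumerate}
\item[(a)] If $\mu$ has finite energy, then $H(\mu)<\infty$ and $P(\mu)=h(\mu)+\int\phi\,d\mu$. If $P(\mu)>-\infty$ and $H(\mu)<\infty$, then $\mu$ has finite energy.
\item[(b)] Generalized equilibrium measures exist.
\item[(c)] If $\mu$ is tempered, then $P(\mu)\le\Pfin$.
\end{enumerate}
\end{lemma}

\begin{proof}
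(a) Finite energy means that both $W$ and $\log\lambda(x(1_G))$ are integrable. In that case $H(\mu)\le-\int\log\lambda(x(1_G))\,d\mu<\infty$ and $D_F(\mu)=-H_F(\mu)-|F|\int\log\lambda(x(1_G))\,d\mu$, which gives the formula. For the converse, use $-\int\log\lambda(x(1_G))\,d\mu=D_{\{1_G\}}(\mu)+H(\mu)\le s(\mu)+H(\mu)$.

(b) The function $s$ is a supremum of the continuous functions $D_F^N/|F|$, and $W$ is continuous and nonpositive. So $P$ is upper semicontinuous. Moreover,
\begin{equation}\label{eq:tight}
s(\mu)\ge D_{\{1_G\}}(\mu)\ge\mu(x(1_G)\ge N)\log\frac1{\lambda_N(N)}-\log2 .
\end{equation}
Thus the one-site marginals of the measures in $\{P\ge\phi(\zero)\}$ are tight. By invariance and Prokhorov's theorem, this nonempty set is compact.

(c) Let $\zeta_N$ replace every symbol larger than $N$ by $0$, and let $\mu_N$ be the image of $\mu$. The image of $\lambda$ is at most $e^{\epsilon_N}\lambda$, where $\epsilon_N\to0$. Relative entropy does not increase under maps, so $s(\mu_N)\le s(\mu)+\epsilon_N$. Also $W(\zeta_Nx)\to W(x)$ and $W^\flat_{\{0\}}(x)\le W(\zeta_Nx)\le0$. Dominated convergence gives $P(\mu)\le\liminf_NP(\mu_N)\le\Pfin$.
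\end{proof}

\section{Permutations and specifications}\label{sec:spec}

A {\bf cocycle} is a real Borel function $c$ on the pairs of configurations that differ at finitely many sites, such that $c(x,y)+c(y,z)=c(x,z)$ and $c(g\cdot x,g\cdot y)=c(x,y)$. The cocycle of an admissible potential is
\begin{equation}\label{eq:cocycle}
c(x,y)=c_\phi(x,y)=\sum_{g\in G}\bigl(\phi(g\cdot y)-\phi(g\cdot x)\bigr).
\end{equation}
By \eqref{eq:tail}, this series converges absolutely, and $x\mapsto c(vx_{K^c},wx_{K^c})$ is continuous for all $K\in\finSet$ and $v,w\in\N^K$.

Let $\mathcal E$ be the group of homeomorphisms of $X$ generated by the transpositions of two symbols at one site. For $\mu\in\cM(X)$, write $q_K(w\mid x)=\mu([w]\mid\cB_{K^c})(x)$ and $q=q_{\{1_G\}}$.

\begin{definition}
The measure $\mu$ is a {\bf DLR measure} if, for every $K\in\finSet$ and $\mu$-almost every $x$, the denominator below is finite and
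\[
q_K(w\mid x)=\frac{\exp c(x,wx_{K^c})}{\sum_{v\in\N^K}\exp c(x,vx_{K^c})}\qquad(w\in\N^K).
\]
It is {\bf conformal} if $\frac{d(\mu\circ\tau^{-1})}{d\mu}(x)=\exp c(x,\tau^{-1}x)$ for every $\tau\in\mathcal E$.
\end{definition}

Under \eqref{eq:sv} these are the definitions of \cite{BBBB}, where $c(x,\tau^{-1}x)$ is denoted by $\phi_*^\tau(x)$. DLR measures have full support. The next lemma is standard (compare \cite{Muir,BBBB}) and needs no regularity.

\begin{lemma}\label{lem:conf}
A measure is DLR if and only if it is conformal. An invariant measure is DLR if and only if, for all $a,b\in\N$,
\begin{equation}\label{eq:single}
q(b\mid x)=e^{c(x^a,x^b)}q(a\mid x)\qquad\text{almost surely.}
\end{equation}
\end{lemma}

\begin{proof}
Since $\sum_wq_K(w\mid x)=1$, the DLR property is equivalent to the relations
\begin{equation}\label{eq:ratio}
q_K(w\mid x)=e^{c(vx_{K^c},wx_{K^c})}q_K(v\mid x)\qquad\text{almost surely,}
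\end{equation}
for all $K$, $v$, and $w$. Suppose that $\tau\in\mathcal E$ acts only in $K$ and $\tau^{-1}[v]=[w]$. For $B\in\cB_{K^c}$, the integrals over $B$ of the two sides of \eqref{eq:ratio} are $\mu(\tau^{-1}([v]\cap B))$ and $\int_{[v]\cap B}e^{c(x,\tau^{-1}x)}d\mu$. So conformality for $\tau$ is equivalent to \eqref{eq:ratio} for the pairs related by $\tau$. Every pair is related by some $\tau$, which proves the first claim.

By the chain rule and the cocycle identity, the maps $\tau$ for which conformality holds form a group. If $\mu$ is invariant, this group is stable under conjugation by shifts. Condition \eqref{eq:single} says that it contains the transpositions at $1_G$, and hence all of $\mathcal E$.
\end{proof}

\section{Equivalences of different notions of Gibbs measures}\label{sec:main}

For invariant measures and admissible exp-summable potentials, the results of this section give the following diagram. Unlabelled arrows need no further hypothesis.
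\[
\xymatrix@C=10em@R=4em{
\text{DLR} \ar@{<=>}[r] \ar@{=>}[d]_{\substack{\text{negligible}\\\text{boundary terms}}} \ar@{=>}[dr]^{\text{finite oscillation}} & \text{conformal}\\
\text{Bowen-Gibbs} \ar@{=>}[r] & \text{generalized equilibrium} \ar@{=>}[u]
}
\]

\subsection{Definitions and main theorem}

\begin{definition}
A measure $\mu\in\cM(X)$ is {\bf Bowen-Gibbs} for $\phi$ if there is $p\in\R$ such that, for every $\epsilon>0$ and all sufficiently invariant $F$,
\begin{equation}\label{eq:BG}
\bigl|\log\mu([y_F])-\phi_F(y)+p|F|\bigr|\le\epsilon|F|\qquad\text{for all }y\in X.
\end{equation}
It is {\bf conditionally Bowen-Gibbs} if the same holds with $q_F(y_F\mid x)$ in place of $\mu([y_F])$, for $\mu$-almost every $x$.
\end{definition}

The conditional property implies the other one, by integration in $x$. It is the form in which the bounds are proved in \cite[\S5.3]{BBBB}.

\begin{theorem}\label{thm:main}
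Let $G$ be a countably infinite amenable group and let $\phi\colon\N^G\to\R$ be admissible and exp-summable.
\begin{enumerate}
\item Every generalized equilibrium measure and every equilibrium measure is DLR. In particular, invariant DLR measures exist.
\item Every invariant Bowen-Gibbs measure is a generalized equilibrium measure, and hence DLR.
\item A tempered invariant measure is DLR if and only if it maximizes $P$ among tempered measures. If $\phi$ has finite oscillation, then the invariant DLR measures are exactly the generalized equilibrium measures, and the equilibrium measures are those among them with $H(\mu)<\infty$.
\item If $\phi$ has negligible boundary terms, then every DLR measure is conditionally Bowen-Gibbs, and the DLR, conformal, Bowen-Gibbs, and generalized equilibrium properties are equivalent for invariant measures. Conversely, if some DLR measure is conditionally Bowen-Gibbs, then $\phi$ has negligible boundary terms.
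\end{enumerate}
\end{theorem}

The four parts are proved in the next four subsections. By Lemma \ref{lem:classes}, the equivalence in (4) holds in particular under \eqref{eq:sv}, with no assumption on the entropy.

\subsection{Equilibrium measures are DLR measures}

The following proposition does not use exp-summability.

\begin{proposition}\label{prop:improve}
Let $\phi$ be admissible and suppose that $\mu\in\cM_G(X)$ is not DLR. There are symbols $a\ne b$, a number $\kappa>0$, and an invariant random pair $(x,y)$, with marginals $\mu$ and $\mu'$, such that:
\begin{enumerate}
\item[(i)] for each $g$, either $x(g)=y(g)$ or $\{x(g),y(g)\}=\{a,b\}$;
\item[(ii)] $\phi(y)-\phi(x)$ is integrable;
\item[(iii)] $h_N(\mu')-h_N(\mu)+\E[\phi(y)-\phi(x)]\ge\kappa$ for all large $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: choice of a pattern.} By Lemma \ref{lem:conf}, there are $a\ne b$ for which \eqref{eq:single} fails on a set of positive measure. Fix finite sets $K_n\uparrow G$ containing $1_G$. By martingale convergence, we can choose $\bar x$ in that set so that $q(a\mid\bar x)$ and $q(b\mid\bar x)$ are the limits of the conditional probabilities given $\bar x_{K_n\setminus\{1_G\}}$. Put
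\[
t=c(\bar x^a,\bar x^b),\qquad \sigma=\frac{e^t}{1+e^t},\qquad C_n=[(\bar x^a)_{K_n}]\cup[(\bar x^b)_{K_n}].
\]
Then $\mu(C_n)>0$ for large $n$, and $\mu([b]\mid C_n)$ tends to a number $r_\infty\ne\sigma$. Let $H_2$ be the binary entropy function and set
\[
d(r)=H_2(\sigma)-H_2(r)+(\sigma-r)t .
\]
This is the relative entropy of $(r,1-r)$ with respect to $(\sigma,1-\sigma)$, so it is continuous and positive for $r\ne\sigma$.

Let $\eta=d(r_\infty)/6$ and $M=R^b(\bar x^a)+1$. For large $n$, the sets $K=K_n$ and $C=C_n$ and the number $r=\mu([b]\mid C)$ satisfy $d(r)\ge5\eta$ and, by admissibility,
\begin{equation}\label{eq:good}
R^b(z^a)\le M,\qquad R_K^b(z^a)\le\eta,\qquad |c(z^a,z^b)-t|\le\eta\qquad(z\in C).
\end{equation}
For the middle inequality, first fix $K'$ with $R^b_{K'}(\bar x^a)<\eta$, and then use the continuity of $R^b_{K'}$.

\emph{Step 2: resampling.} Take independent uniform labels $\ell(g)\in[0,1]$, and let $\Sigma$ be the set of sites $h$ at which $\ell$ attains its maximum over $K^{-1}Kh$. This is an invariant random set, and the sets $Kh$, $h\in\Sigma$, are almost surely disjoint. Let $\xi(g)\in\{a,b\}$ be independent symbols, equal to $b$ with probability $\sigma$. Let $x$ have law $\mu$, with $x$, $\ell$, and $\xi$ independent.

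Call $h$ \emph{active} if $h\in\Sigma$ and $h\cdot x\in C$. This has probability $\alpha=\mu(C)/|K^{-1}K|>0$. For $E\subseteq G$, obtain $y^E$ from $x$ by writing $\xi(h)$ at each active $h\in E$. Put $y=y^G$, so that (i) holds. Since the sets $Kh$ are disjoint, these replacements do not change which sites are active. Below, $F\in\finSet$ and $I=I_K(F)$.

\emph{Step 3: entropy.} Let $N$ exceed $a$, $b$, and all symbols of $\bar x_K$. Let $\omega$ be the pattern $(\pi_Nx)_F$ with the active sites of $I$ replaced by blanks. Given $\Sigma$, it is a function of $(\pi_Nx)_F$ and also a function of $(\pi_Ny^I)_F$. Given that $h$ is active, $x(h)=b$ has probability $r$. Subadditivity and the independence of $\xi$ therefore give
\begin{align*}
H((\pi_Nx)_F)&=H((\pi_Nx)_F\mid\Sigma)\le H(\omega\mid\Sigma)+\alpha|I|H_2(r),\\
H((\pi_Ny^I)_F)&\ge H((\pi_Ny^I)_F\mid\Sigma)=H(\omega\mid\Sigma)+\alpha|I|H_2(\sigma).
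\end{align*}
The configurations $y$ and $y^I$ agree on $I$, and $|F\setminus I|=o(|F|)$. Hence
\begin{equation}\label{eq:entgain}
h_N(\mu')-h_N(\mu)\ge\alpha\bigl(H_2(\sigma)-H_2(r)\bigr).
\end{equation}

\emph{Step 4: energy.} Pass from $x$ to $y^I$ one active site at a time. Let $J_{h,g}$ be the increment of the function $z\mapsto\phi(g\cdot z)$ at the step that treats $h$. At that step, the $h$-translate of the current configuration lies in $C$. By \eqref{eq:tail} and \eqref{eq:good},
\[
|J_{h,g}|\le M,\qquad\sum_{g\notin Kh}|J_{h,g}|\le\eta,\qquad
\Bigl|\sum_{g\in Kh}J_{h,g}-t\bigl(\one_{\{\xi(h)=b\}}-\one_{\{x(h)=b\}}\bigr)\Bigr|\le2\eta .
\]
Write $u_g:=\phi(g\cdot y^I)-\phi(g\cdot x)=n_g+f_g$, where $n_g$ collects the terms $J_{h,g}$ with $g\in Kh$. There is at most one such term, and there is none if $g\notin F$. Thus
\[
|n_g|\le M,\qquad \E\sum_{g\in F}|f_g|\le\alpha\eta|F|,\qquad
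\E\sum_{g\in F}n_g\ge\alpha|I|\bigl((\sigma-r)t-2\eta\bigr).
\]
Let $\theta$ be the nearest-point projection of $\R$ onto $[-M,M]$. Then
\begin{equation}\label{eq:clip}
\theta(u_g)\ge n_g-|f_g|,\qquad|u_g-\theta(u_g)|\le|f_g|.
\end{equation}

Put $u=\phi(y)-\phi(x)$. By invariance, $u_g$ has the law of $\phi(y^{Ig^{-1}})-\phi(x)$. For each finite $L$, all but $o(|F|)$ elements $g\in F$ satisfy $L\subseteq Ig^{-1}$. Also, $\sup_{E\supseteq L}|\phi(y^E)-\phi(y)|\to0$ pointwise as $L\uparrow G$, by continuity. So for every bounded continuous $\chi\colon\R\to\R$,
\[
\lim_{F\to G}\frac1{|F|}\sum_{g\in F}\E\chi(u_g)=\E\chi(u).
\]
Apply this to $\theta$ and to $\min(|\mathrm{id}-\theta|,n)$, use \eqref{eq:clip}, and let $n\to\infty$. We obtain
\[
\E\theta(u)\ge\alpha\bigl((\sigma-r)t-3\eta\bigr),\qquad\E|u-\theta(u)|\le\alpha\eta .
\]
Hence $u$ is integrable and $\E u\ge\alpha((\sigma-r)t-4\eta)$. Adding \eqref{eq:entgain}, the left side of (iii) is at least $\alpha(d(r)-4\eta)\ge\alpha\eta=:\kappa$.
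\end{proof}

\begin{corollary}\label{cor:LR}
Let $\phi$ be admissible and exp-summable. Suppose that $\mu$ maximizes $P$ among all invariant measures, among those of finite energy, or among the tempered ones. Then $\mu$ is DLR.
\end{corollary}

\begin{proof}
Each class contains $\delta_\zero$, so $P(\mu)$ is finite. If $\mu$ is not DLR, take $\mu'$ from Proposition \ref{prop:improve}. It belongs to the same class as $\mu$: finite energy is preserved by (ii), and temperedness is preserved because $W_A^\flat(y)\ge W^\flat_{A\cup\{a,b\}}(x)$.

By (i), the variable $U(y(1_G))-U(x(1_G))$ is bounded. Let $m$ be its mean. For $N>\max(a,b)$,
\[
s_N(\mu')-s_N(\mu)=h_N(\mu)-h_N(\mu')-m,\qquad
\int W\,d\mu'-\int W\,d\mu=\E[\phi(y)-\phi(x)]-m .
\]
Subtracting and letting $N\to\infty$ gives $P(\mu')\ge P(\mu)+\kappa$, a contradiction.
\end{proof}

Together with Lemma \ref{lem:free}(a) and (b), this proves Theorem \ref{thm:main}(1).

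\subsection{Invariant Bowen-Gibbs measures are DLR measures}

No regularity is needed in the next statement. Its second part adapts a familiar finite-alphabet argument \cite{PS18} to \eqref{eq:P}.

\begin{proposition}\label{prop:BG}
If a potential $\phi$ has a Bowen-Gibbs measure $\mu$, then $\phi$ has finite oscillation and is exp-summable. If $\mu$ is invariant, then it is a generalized equilibrium measure and $P(\mu)=p$.
\end{proposition}

\begin{proof}
Take two disjoint right translates $F_1,F_2$ of a sufficiently invariant set, neither containing $1_G$. Adding one point to a large set hardly affects its invariance. So we may assume that \eqref{eq:BG} holds with $\epsilon=1$ for $F_i$ and for $F_i'=F_i\cup\{1_G\}$. Subtracting gives a constant $C$ such that
\[
\Bigl|\phi(x)-\log\frac{\mu([x_{F_i'}])}{\mu([x_{F_i}])}\Bigr|\le C\qquad(x\in X,\ i=1,2).
\]
If $x(1_G)=y(1_G)$, some configuration agrees with $x$ on $F_1'$ and with $y$ on $F_2'$. Hence $\delta(\phi)\le4C$. The same estimate gives $\sum_ae^{\phi(\zero^a)}\le e^C$, so $\phi$ is exp-summable.

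If $\mu$ is invariant, then \eqref{eq:P} and \eqref{eq:BG} give $P(\mu)=p$. For any $\nu\in\cM_G(X)$ and sufficiently invariant $F$, Jensen's inequality gives
\[
\int\bigl(\phi_F(x)-\log\nu([x_F])\bigr)d\nu\le(p+\epsilon)|F|+\int\log\frac{\mu([x_F])}{\nu([x_F])}\,d\nu\le(p+\epsilon)|F|.
\]
Thus $P(\nu)\le p$.
\end{proof}

Theorem \ref{thm:main}(2) now follows from Corollary \ref{cor:LR}. We also see that exp-summability need not be assumed in that part.

\begin{remark}
Under \eqref{eq:sv} there is a second route to this implication. Two Bowen-Gibbs measures have zero specific relative entropy, so one can adapt the argument of \cite[\S5.6]{BBBB} and \cite[Theorem 15.37]{Geo}. That route needs a DLR measure already known to be Bowen-Gibbs, which the proof above does not.
\end{remark}

\subsection{Tempered DLR measures maximize the free energy}

\begin{proposition}\label{prop:D}
Let $\phi$ be admissible and exp-summable. If $\nu\in\cM_G(X)$ is tempered and DLR, then $P(\nu)\ge\Pfin$.
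\end{proposition}

\begin{proof}
Let $\mu$ be an invariant measure carried by $A_0^G$, with $A_0$ finite, and write $W^\flat=W^\flat_{A_0}$. Fix $N\ge1$ and $\eta>0$, and put $C_N=\max|\log\lambda_N|$. Since $A_0^G$ is compact and $W$ is continuous on $X$, there is $L\in\finSet$ such that
\begin{equation}\label{eq:L}
|W(z)-W(z')|\le\eta\qquad\text{whenever }z\in A_0^G,\ z'\in X,\ z_L=z'_L .
\end{equation}

\emph{Step 1: the sites that may be changed.} For a finite alphabet $A\supseteq A_0$, let
\[
Y(x)=\{y: y(g)\in A\text{ if }x(g)\in A,\text{ and }y(g)=x(g)\text{ otherwise}\}.
\]
These compact sets partition $X$, and $Y(g\cdot x)=g\cdot Y(x)$. For $K\in\finSet$, define the closed set
\[
\Omega=\{x: x(1_G)\in A,\text{ and }R^a_K(y)\le\eta\text{ for all }y\in Y(x),\ a\in A\}.
\]
By uniform convergence on each $Y(x)$, the set $\Omega$ increases to $\{x(1_G)\in A\}$ as $K\uparrow G$. So $\beta:=\nu(\Omega^c)$ can be made arbitrarily small by choosing first $A$ and then $K$.

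Put $T(x)=\{h:h\cdot x\in\Omega\}$ and, for $F\in\finSet$, put $S=T(x)\cap I_K(F)$. These sets depend only on $Y(x)$. If $x$ has law $\nu$, then $\E|F\setminus S|\le\beta|F|+o(|F|)$.

\emph{Step 2: a conditional variational inequality.} Let $\cG$ be generated by $S$ and $x_{G\setminus S}$. For fixed $E\subseteq F$, the event $\{S=E\}$ is the intersection of $\{x_E\in A^E\}$ with an event in $\cB_{E^c}$, because $S$ is constant on $Y(x)$. The DLR equation in $E$ therefore shows that, given $\cG$, the pattern $x_S$ takes the value $w\in A^S$ with probability proportional to $\exp c(x,wx_{S^c})$.

Let $\xi$ have law $\mu$ and be independent of $x$. Put $y=\xi_Sx_{S^c}$. On a finite set, the probability vector proportional to $e^f$ maximizes the entropy plus the mean of $f$. Hence $\E[c(x,y)\mid\cG]$ is at most the entropy of the law of $x_S$ given $\cG$ minus that of $\xi_S$ given $\cG$.

Now change $x$ into $y$ one site at a time. All intermediate configurations lie in $Y(x)$, and $Kh\subseteq F$ for $h\in S$. By \eqref{eq:tail} and the definition of $\Omega$,
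\[
c(x,y)\ge\phi_F(y)-\phi_F(x)-\eta|F|
=\sum_{h\in S}\log\frac{\lambda(\xi(h))}{\lambda(x(h))}+W_F(y)-W_F(x)-\eta|F| .
\]
The right side is integrable, since $W(g\cdot x)$ and $W(g\cdot y)$ lie between $W^\flat(g\cdot x)$ and $0$. Let $D(x_S)$ and $D(\xi_S)$ be the expected relative entropies, with respect to $\lambda^S$, of the laws of $x_S$ and $\xi_S$ given $\cG$. We have proved
\begin{equation}\label{eq:cond}
|F|\int W\,d\nu-D(x_S)\ge\E W_F(y)-D(\xi_S)-\eta|F| .
\end{equation}

\emph{Step 3: the effect of the frozen sites.} Relative entropy does not increase under maps. Since $\xi$ is independent of $\cG$, this gives $D(\xi_S)\le D_F(\mu)$. Applying $\pi_N$, it also gives
\[
D(x_S)\ge-H((\pi_Nx)_S\mid\cG)-\E\sum_{h\in S}\log\lambda_N(\pi_Nx(h))\ge D_F^N(\nu)-C_N\,\E|F\setminus S| .
\]

Let $B=\{x:L\not\subseteq T(x)\}$, so that $\nu(B)\le|L|\beta$. All but $o(|F|)$ elements $g\in F$ satisfy $Lg\subseteq I_K(F)$. For such $g$,
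\[
W(g\cdot y)\ge W(g\cdot\xi)-\eta+(\one_BW^\flat)(g\cdot x).
\]
Indeed, if $g\cdot x\notin B$, then $Lg\subseteq S$ and \eqref{eq:L} applies. Otherwise use $W(g\cdot y)\ge W^\flat(g\cdot x)$ and $W\le0$. For the remaining $g$ we have $\E W(g\cdot y)\ge\int W^\flat d\nu>-\infty$.

Insert these bounds in \eqref{eq:cond}, divide by $|F|$, and let $F\to G$:
\[
\int W\,d\nu-s_N(\nu)\ge\int W\,d\mu-s(\mu)-2\eta-C_N\beta+\int_BW^\flat\,d\nu .
\]
The quantities $L$, $C_N$, and $W^\flat$ do not depend on $A$ or $K$. So the last two terms tend to $0$ as $\beta\to0$. Letting $\eta\to0$ and then $N\to\infty$ gives $P(\nu)\ge P(\mu)$.
\end{proof}

By Lemma \ref{lem:free}(c), $\Pfin$ is the supremum of $P$ over tempered measures. Thus Proposition \ref{prop:D} and Corollary \ref{cor:LR} give the first assertion of Theorem \ref{thm:main}(3). If $\phi$ has finite oscillation, then all invariant measures are tempered and $\max P=\Pfin$. This is also the supremum over measures of finite energy, so Lemma \ref{lem:free}(a) gives the second assertion.

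\subsection{When DLR measures are Bowen-Gibbs measures}

\begin{proof}[Proof of Theorem \ref{thm:main}(4)]
Suppose that the boundary terms are negligible, and let $\mu$ be DLR. Put $Z_F=\sum_{w\in\N^F}\exp\sup\phi_F([w])\le Z^{|F|}$. For all $x$ and $w\in\N^F$,
\[
|c(x,wx_{F^c})-\phi_F(wx_{F^c})+\phi_F(x)|\le\Gamma_F,\qquad
0\le\sup\phi_F([w])-\phi_F(wx_{F^c})\le\Delta_F .
\]
The DLR equation then gives, for almost every $x$ and all $y$,
\begin{equation}\label{eq:ZF}
|\log q_F(y_F\mid x)-\phi_F(y)+\log Z_F|\le2\Delta_F+2\Gamma_F .
\end{equation}
After integration in $x$, the same bound holds for $\log\mu([y_F])$. Apply it to a generalized equilibrium measure, which is DLR by part (1). By \eqref{eq:P}, $|F|^{-1}\log Z_F\to\max P$. So \eqref{eq:ZF} shows that every DLR measure is conditionally Bowen-Gibbs. The equivalence of the four properties follows from parts (1) and (2) and Lemma \ref{lem:conf}.

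Conversely, let $\mu$ be DLR and conditionally Bowen-Gibbs, and let $F$ be sufficiently invariant for a given $\epsilon$. Comparing two points of one cylinder gives $\Delta_F\le2\epsilon|F|$. By \eqref{eq:ratio}, for all $v,w\in\N^F$ and almost every $x$,
\[
|c(vx_{F^c},wx_{F^c})-\phi_F(wx_{F^c})+\phi_F(vx_{F^c})|\le2\epsilon|F| .
\]
The left side is continuous in $x$ and $\mu$ has full support, so this holds for every $x$. Hence $\Gamma_F\le2\epsilon|F|$.
\end{proof}

\section{Final considerations}\label{sec:final}

\subsection{The specifications that are covered}

Summable oscillations is strictly weaker than summable variation, on every $G$. To see this, enumerate $G\setminus\{1_G\}=\{g_1,g_2,\dots\}$ and consider the Potts-type potential
\[
\phi(x)=-x(1_G)+\sum_{k\ge1}k^{-2}\one_{\{x(g_k)=x(1_G)\}} .
\]
It has summable oscillations. For finite $E\ni1_G$ we have $\delta_E(\phi)\ge\sum_{k\ge|E|}k^{-2}\ge1/|E|$. So for any exhaustion, the series in \eqref{eq:sv} is at least $\sum_m\log(|E_{m+1}|/|E_m|)=\infty$.

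In fact, these potentials generate all regular specifications. A positive invariant specification $\gamma$ corresponds to the cocycle $c(x,y)=\log\bigl(\gamma_K([y_K],x)/\gamma_K([x_K],x)\bigr)$, where $x$ and $y$ agree off $K$; see \cite[\S2]{BGMMT}. Call a cocycle {\bf regular} if the function $u_c(x)=c(x^0,x)$ is exp-summable, has finite oscillation, and satisfies $\delta_K(u_c)\to0$ as $K\uparrow G$. An exp-summable potential satisfying Lemma \ref{lem:classes}(iii) has a regular cocycle, because $u_c$ is then a uniformly convergent series and $u_c-\phi$ is bounded.

The converse is a countable-alphabet form of Sullivan's theorem \cite{Sul}. For finite alphabets, a proof by averaging that applies to amenable groups is given in \cite[\S5]{BGMMT}, and we use the same idea.

\begin{proposition}\label{prop:sullivan}
Every regular cocycle is the cocycle of an exp-summable potential with summable oscillations.
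\end{proposition}

\begin{proof}
Put $U_0(a)=u_c(\zero^a)$ and subtract from $c$ the cocycle of the exp-summable potential $U_0(x(1_G))$. It remains to represent a cocycle $c$ with $u_c$ bounded and $\delta_K(u_c)\to0$ by a bounded potential with summable oscillations.

Since $c(x,x^a)=u_c(x^a)-u_c(x)$, the norm $\|c\|=\sup_{a,x}|c(x,x^a)|$ is finite. We may assume that it is positive. There is $K$ such that $|c(x,x^a)-c(z,z^a)|\le\|c\|/4$ for all $a$ whenever $x_K=z_K$. Choose $F$ with $|F\setminus I_K(F)|\le|F|/8$, and put
\[
f(x)=|F|^{-1}c(\zero,x_F\zero_{F^c}).
\]
Then $\|f\|_\infty\le\|c\|$ and $\sum_g\osc_g(f)\le\|c\|$. Let $z_h$ agree with $x$ on $Fh^{-1}$ and vanish elsewhere. By invariance of $c$,
\[
c_f(x,x^a)=|F|^{-1}\sum_{h\in F}c(z_h,z_h^a).
\]
For $h\in I_K(F)$, the configuration $z_h$ agrees with $x$ on $K$. Hence $\|c-c_f\|\le\|c\|/2$.

As $f$ is bounded and local, the construction can be repeated with $c-c_f$. It yields local functions $f_0,f_1,\dots$ for which $\|f_k\|_\infty$ and $\sum_g\osc_g(f_k)$ are at most $2^{-k}\|c\|$. Their sum has summable oscillations, and its cocycle is $c$.
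\end{proof}

\begin{corollary}\label{cor:iff}
For any Borel potential $\phi$, the following are equivalent.
\begin{enumerate}
\item[(a)] Some Bowen-Gibbs measure for $\phi$ is DLR for a regular cocycle.
\item[(b)] There is an exp-summable potential $\psi$ with summable oscillations such that $\|\phi_F-\psi_F\|_\infty=o(|F|)$.
\item[(c)] $\phi$ is exp-summable, and its invariant Bowen-Gibbs measures, its generalized equilibrium measures, and the invariant DLR measures of some regular cocycle are the same.
\end{enumerate}
\end{corollary}

\begin{proof}
Under (a), write the cocycle as $c_\psi$ by Proposition \ref{prop:sullivan}. By Theorem \ref{thm:main}(4), the measure is Bowen-Gibbs for both $\phi$ and $\psi$. Adding a constant to $\psi$ gives (b).

Under (b), $\phi$ and $\psi$ have the same Bowen-Gibbs measures, so $\phi$ is exp-summable by Proposition \ref{prop:BG}. They have the same free energy by \eqref{eq:P}. Theorem \ref{thm:main}(4) for $\psi$ gives (c).

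Finally, (c) implies (a), since a regular cocycle has an invariant DLR measure by Proposition \ref{prop:sullivan} and Theorem \ref{thm:main}(1).
\end{proof}

\subsection{Invariance and boundary terms}

Invariance cannot be omitted from Theorem \ref{thm:main}(2), for any potential treated in \cite{BBBB}.

\begin{proposition}
Every admissible exp-summable potential with negligible boundary terms has a Bowen-Gibbs measure that is not DLR.
\end{proposition}

\begin{proof}
Let $\nu$ be a DLR measure and let $\mu$ have density $(1+\one_{[0]})/(1+\nu([0]))$ with respect to $\nu$. This density lies in $[1/2,2]$ and $|F|\to\infty$, so $\mu$ is Bowen-Gibbs along with $\nu$. But the ratio $q(0\mid x)/q(1\mid x)$ for $\mu$ is twice the one for $\nu$.
\end{proof}

Finite oscillation does not replace the boundary condition in Theorem \ref{thm:main}(4). On $G=\Z$, let
\[
\phi(x)=-x(0)+\one_{\{x(x(0))=x(0)\}}.
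\]
Changing $x(0)$ from $a$ to $b$ affects $\phi(g\cdot x)$ only for $g\in\{0,-a,-b\}$, so $\phi$ is admissible. It is exp-summable with $\delta(\phi)=1$, so its invariant DLR measures are its generalized equilibrium measures. However, filling $F$ with one symbol larger than its diameter shows that $\Delta_F=|F|$. Since \eqref{eq:BG} forces $\Delta_F=o(|F|)$, there is no Bowen-Gibbs measure.

We do not characterize the admissible potentials for which all DLR measures satisfy the unconditional bounds \eqref{eq:BG}. Theorem \ref{thm:main}(4) does so for the conditional bounds, and Corollary \ref{cor:iff} treats regular specifications.

\subsection{Convergence at every point is not enough}

The continuity of $R^a$ in the definition of admissibility cannot be weakened to finiteness, or even to boundedness of the interaction part.

\begin{proposition}
On every countably infinite amenable group there is a uniformly continuous exp-summable potential $\phi$ of finite oscillation with the following properties. The bound $R^a(x)\le2+|a-x(1_G)|\log2$ holds for all $a$ and $x$, so that \eqref{eq:cocycle} converges absolutely everywhere. Some Bernoulli measure of finite entropy is a Bowen-Gibbs and equilibrium measure for $\phi$, but is not DLR.
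\end{proposition}

\begin{proof}
Let $\lambda_0(a)=2^{-a-1}$, $\mu=\lambda_0^G$, and $u_0=\one_{[0]}-\frac12$. Let $\theta_k$ be the projection of $\R$ onto $[-2^{-k},2^{-k}]$. For finite sets $F_k$ chosen below, define the local functions
\[
\bar u_k=|F_k|^{-1}(u_{k-1})_{F_k},\qquad u_k=\theta_k\circ\bar u_k,\qquad d_k=\bar u_k-u_k\qquad(k\ge1).
\]
Since $\|u_k\|_\infty\le2^{-k}$, the series
\[
\psi=u_0-\sum_{k\ge1}d_k=\sum_{k\ge1}(u_{k-1}-\bar u_k)
\]
converge uniformly. Each term of the second series is an average of differences between a bounded function and its translates. Hence $\|\psi_F\|_\infty=o(|F|)$.

Put $\phi(x)=\log\lambda_0(x(1_G))+\psi(x)$. Then $\mu$ is Bowen-Gibbs for $\phi$ with $p=0$. It has finite energy, so it is an equilibrium measure by Proposition \ref{prop:BG} and Lemma \ref{lem:free}(a).

The maps $\theta_k$ and $\mathrm{id}-\theta_k$ are odd, nondecreasing, and $1$-Lipschitz. So $u_k$, $\bar u_k$, and $d_k$ are odd nondecreasing functions of the variables $u_0(g\cdot x)$, which are independent and symmetric under $\mu$. For a local function $f$, put
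\[
\nabla f(x)=\sum_g\bigl(f(g\cdot x^0)-f(g\cdot x^1)\bigr).
\]
For each of our functions, all terms in this sum are nonnegative. Moreover, $\nabla u_0=1$ and $\nabla\bar u_k=\nabla u_{k-1}$. Thus $\nabla d_k=\nabla u_{k-1}-\nabla u_k$, and so $\sum_k\nabla d_k\le1$. Since $\psi$ does not distinguish between nonzero symbols, this gives the bound on $R^a$. It also gives
\[
c(x^1,x^0)=\log2+1-\sum_{k\ge1}\nabla d_k(x).
\]
If $\mu$ were DLR, then $c(x^1,x^0)=\log2$ almost surely. So it suffices to arrange that $\int\nabla d_k\,d\mu\le2^{-k-1}$ for every $k$.

Suppose that $u_{k-1}$ depends on $n$ coordinates. It has mean zero and is bounded by $1$, and each of its translates is independent of all but $n^2$ translates. By Chebyshev's inequality,
\[
\mu(|\bar u_k|>2^{-k})\le4^kn^2/|F_k| .
\]
The sum defining $\nabla d_k$ has at most $n|F_k|$ terms that are not identically zero, each at most $2n/|F_k|$. The term indexed by $g$ vanishes unless $|\bar u_k(g\cdot x^a)|>2^{-k}$ for $a=0$ or $a=1$. The law of $x^a$ is $\mu(\,\cdot\mid[a])$, so this event has probability at most $6\cdot4^kn^2/|F_k|$. Therefore $\int\nabla d_k\,d\mu\le12\cdot4^kn^4/|F_k|$, and it is enough to take $F_k$ large.
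\end{proof}

\subsection{Finite energy does not replace temperedness}

\begin{proposition}
On $G=\Z$ there is an admissible exp-summable potential with an invariant DLR measure $\nu$ of finite energy such that $P(\nu)<\Pfin$. In particular, $\nu$ is neither an equilibrium measure nor a generalized equilibrium measure.
\end{proposition}

\begin{proof}
Call a site $g$ \emph{unsatisfied} in $x$ if $n=x(g)\ge2$ and at least one of the symbols $x(g\pm2^{n-2})$ differs from $n-1$. Let
\[
\phi(x)=-4x(0)-4x(0)2^{x(0)}\one_{\{0\text{ is unsatisfied in }x\}}.
\]
Then $U(a)=-4a$, so $\phi$ is exp-summable. Changing $x(0)$ from $a$ to $b$ affects $\phi(g\cdot x)$ only if $g=0$ or $|g|\in\{2^{a-1},2^{b-1}\}$. Hence $\phi$ is admissible and, for fixed $a$ and $b$, the function $c(x^a,x^b)$ depends on finitely many coordinates.

Let $\xi(0)=0$ and, for $g\ne0$, let $\xi(g)$ be one plus the $2$-adic valuation of $g$. No site is unsatisfied in $\xi$. If $\xi(h)=n\ge2$, call $h\pm2^{n-2}$ the \emph{children} of $h$. Every nonzero site has exactly one parent. A site with $\xi(h)=n$ has fewer than $2^n$ descendants, all with $\xi\le n-1$.

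Let $\Lambda=\{1,\dots,2^m-1\}$. For $x$ equal to $\xi$ off $\Lambda$, put $Q=\{g:x(g)\ne\xi(g)\}$ and
\[
\cH(x):=-c(\xi,x)=4\sum_{g\in Q}\bigl(x(g)-\xi(g)\bigr)+4\sum_{h\text{ unsatisfied}}x(h)2^{x(h)}.
\]
Each $g\in Q$ has a nearest ancestor $h\notin Q$, and this ancestor is unsatisfied in $x$. The sum of $\xi(g)+1$ over the descendants of $h$ is at most $\xi(h)2^{\xi(h)}$. Consequently,
\begin{equation}\label{eq:peierls}
\cH(x)\ge4\sum_{g\in Q}(x(g)+1).
\end{equation}

Give these configurations probabilities proportional to $e^{-\cH}$. The normalizing sum is finite by \eqref{eq:peierls}, and it is at least $1$ because $\cH(\xi)=0$. So
\[
\E e^{\cH/2}\le\sum_xe^{-\cH(x)/2}\le(1-e^{-2})^{-|\Lambda|},
\]
and Jensen's inequality gives $\E\cH\le0.4|\Lambda|$. It follows that $\E|Q|\le0.1|\Lambda|$. Since $\sum_{g\in\Lambda}\xi(g)\le2|\Lambda|$, we also get
\[
\E[-\phi_\Lambda(x)]\le\E\cH+4\sum_{g\in\Lambda}\xi(g)\le9|\Lambda| .
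\]

Let $\nu_m$ be the law of $g\cdot x$, where $g$ is uniform in $\Lambda$ and independent of $x$. Then $\int(-\phi)\,d\nu_m\le9$ and $\nu_m([0])\le0.1$. We have $-\phi(x)\ge4x(0)$, and the total variation distance between $\nu_m$ and its shift tends to $0$. So the sequence is tight, and any limit point $\nu$ is invariant, has finite energy, and satisfies $\nu([0])\le0.1$.

Let $w$ be a finite pattern, not involving the site $0$, that determines the value $t$ of $c(x^a,x^b)$. Then $\nu_m([b]\cap[w])=e^t\nu_m([a]\cap[w])$. This identity passes to the limit, so $\nu$ satisfies \eqref{eq:single} and is DLR. Finally, $\lambda_1(1)=e^{-4}$, so \eqref{eq:tight} gives $s(\nu)\ge3.6-\log2>2$. Hence
\[
P(\nu)\le-\log(1-e^{-4})-2<0=P(\delta_\zero)\le\Pfin .\qedhere
\]
\end{proof}

\end{document}
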